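# Convolutional Codes: Duality and MacWilliams Identities for Path Enumerators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A MacWilliams identity is found for the path enumerator of a linear convolutional code, which counts error events by weight and length. It gives in closed form the free distance $d^\perp$ of the dual code, and the dual free distance spectrum at all weights below $2d^\perp$. No weight adjacency matrix or tail-biting enumerator is needed. This range of weights is shown to be optimal over every finite field and for every $d^\perp\ge2$.

If the lengths are discarded, then the leading dual multiplicity of a rate-$k/n$ code over $\mathbb F_q$ is still determined modulo $q^k-1$. At high rates this fixes $d^\perp$. In general it does not: over every finite field, codes are constructed that have the same parameters and the same free distance spectrum, but different dual free distances.

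## 1. Introduction

The weight enumerator of a linear block code determines that of its dual. For a convolutional code, the classical counterpart of the weight enumerator is Viterbi's path enumerator $T(x,z)$ [12]. Its specialization $T(x)=T(x,1)$ is the free distance spectrum.

Shearer and McEliece [11] exhibited two codes with the same path enumerator whose duals have different spectra. Later work therefore turned to other enumerators.

Gluesing-Luerssen and Schneider [7] proved a MacWilliams identity for the weight adjacency matrix (WAM). Forney [6] derived it from normal factor graph duality and extended it to general codes on graphs; see also Lai, Hsieh and Lu [8]. Forney also showed that the weight enumerators of the tail-biting terminations of a code yield, in the limit, the dual spectrum below $2d^\perp$. Bocharova, Hug, Johannesson and Kudryashov [1] treated truncated and tail-biting codes, and found recursions for their enumerators.

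All of these results take as input enumerators of paths that may begin or end in nonzero states. They leave open how much the path enumerator itself says about the dual spectrum. That is the subject of this paper.

Section 2 collects the facts that we need. In Section 3, we show that $T(x,z)$ alone determines the dual spectrum below $2d^\perp$, by an explicit formula that involves no limit. The same information is contained in the weight enumerators of just two zero-tail terminations.

In Section 4, we show that the range cannot be extended. For every $d^\perp\ge2$, two dual spectra may first disagree at any prescribed weight $w\ge2d^\perp$, even if all tail-biting enumerators agree as well.

In Section 5, we ask whether the free distance spectrum $T(x)$ would suffice. We prove a congruence that recovers $d^\perp$ and its multiplicity at high rates. We then show that, in general, $T(x)$ does not determine even $d^\perp$.

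## 2. Codes, Realizations and Path Enumerators

### 2.1 Minimal realizations

Let $\mathbb F=\mathbb F_q$ and $0<k<n$. An $(n,k,\delta)$ convolutional code $\mathcal C$ has a minimal linear time-invariant realization with state space $S=\mathbb F^\delta$. Its *branches* (state, label, next state) form a subspace of $S\times\mathbb F^n\times S$. Minimality amounts to the following standard properties [4], [5]:

- **(M1)** The state diagram is strongly connected, and $q^k$ branches leave each state.
- **(M2)** No branch with label zero joins the zero state and a nonzero state, in either direction. No cycle through nonzero states has all labels zero.

The dual realization is a minimal realization of the $(n,n-k,\delta)$ dual code $\mathcal C^\perp$. We use the symbolwise inner product. The sequencewise convention differs by a time reversal, which preserves path enumerators. A superscript $\perp$ marks quantities that belong to $\mathcal C^\perp$.

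We will need one consequence of (M2):

- **(M3)** A zero-label path that starts in a nonzero state has at most $\delta-1$ branches.

To see this, let $S_i$ be the subspace of states at which a zero-label path of $i$ branches starts. The chain $S=S_0\supseteq S_1\supseteq\cdots$ is constant as soon as two consecutive terms agree. Its limit is $\{0\}$ by (M2), so $S_\delta=\{0\}$.

### 2.2 Path enumerators

An *event* is a path from the zero state to its first return there, other than the zero-label loop. Let $a(w,l)$ be the number of events of Hamming weight $w$ and length $l$. The *path enumerator* and the *free distance spectrum* are
$$T(x,z)=\sum_{w,l}a(w,l)x^wz^l,\qquad T(x)=T(x,1)=\sum_wA_wx^w .$$
Each $A_w$ is finite, by (M3). The free distance $d$ is the least $w$ with $A_w\neq0$. Restoring the zero-label loop, we write
$$F(x,z)=z+T(x,z)=\sum_{l\ge1}F_l(x)z^l .$$

The WAM $\Lambda(x)$ has as its $(s,s')$ entry the weight enumerator of the labels of the branches from $s$ to $s'$. The zero-tail termination of length $N$ has weight enumerator $W_N(x)=(\Lambda^N(x))_{00}$. Cutting paths at their visits to the zero state gives
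$$\sum_{N\ge0}W_N(x)z^N=\big((I-z\Lambda(x))^{-1}\big)_{00}=\frac1{1-F(x,z)}. \tag{1}$$

**Example 1** (Shearer and McEliece [11]). The binary codes generated by $(1,1+D,D)$ and $(D,D,1+D)$ both have $T(x,z)=x^4z^2/(1-x^2z)$. Their dual spectra are, respectively,
$$X^3+\frac{(X+X^2)^2}{1-X-X^2}=X^2+4X^3+5X^4+\cdots,$$
$$X^2+\frac{4X^3}{1-X-X^3}=X^2+4X^3+4X^4+\cdots .$$
The first disagreement is at weight $4=2d^\perp$. □

**Example 2.** Over $\mathbb F_5$, the codes generated by $(1-D,1+D)$ and $(1-D,1-2D)$ both have $T(x,z)=4x^4z^2/(1-2xz-2x^2z)$. Their tail-biting terminations of length 2 have 8 and 4 words of weight 2, respectively. So the path enumerator does not supply the input to the tail-biting identity of [6]. □

### 2.3 The identity for weight adjacency matrices

Throughout the paper, we set
$$x=\frac{1-X}{1+(q-1)X},\qquad h=q^{-k}\big(1+(q-1)X\big)^n .$$
Let $\mathcal F$ be the Fourier transform matrix (character table) of $S$. With the scale factor given in [8], the identity of [6], [7] reads
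$$\Lambda^\perp(X)=h\,\mathcal F\Lambda(x)\mathcal F^{-1}. \tag{2}$$

## 3. MacWilliams identities for path enumerators

### 3.1 A duality theorem

We transform the events of each length $l$ as if they formed an $(nl,kl)$ block code:
$$\tilde F(X,Z)=F(x,hZ)=\sum_{l\ge1}h^lF_l(x)Z^l .$$
This series depends only on $T(x,z)$ and the parameters $q,n,k$. A path of weight $w$ and length $l$ contributes
$$q^{-kl}(1-X)^w\big(1+(q-1)X\big)^{nl-w}Z^l .$$

By (M1), $q^{-kl}F_l(1)$ is the distribution of a return time in a finite irreducible Markov chain, so it decays exponentially in $l$. The coefficient of $X^j$ in $h^lF_l(x)$ is at most $(qnl)^jq^{-kl}F_l(1)$ in magnitude. Hence the coefficient of each $X^j$ in $\tilde F$ is analytic in a fixed disk $|Z|<1+\epsilon$. We may therefore evaluate and differentiate $\tilde F$ at $Z=1$.

Column 0 of $\mathcal F$ is the all-one vector $\mathbf 1$, and row 0 of $\mathcal F^{-1}$ is $q^{-\delta}\mathbf 1^T$. Thus (1) and (2) give
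$$\frac{q^\delta}{1-\tilde F(X,Z)}=\mathbf 1^T\big(I-Z\Lambda^\perp(X)\big)^{-1}\mathbf 1 .$$

The right side counts all paths of the dual state diagram. We split them using three enumerators of dual paths, in each of which length zero is allowed:

- $U(X,Z)$ counts paths that never visit the zero state;
- $L(X,Z)$ counts paths that end at their first visit to it;
- $R(X,Z)$ counts paths that start there and never return.

Then
$$\frac{q^\delta}{1-\tilde F}=U+\frac{LR}{1-F^\perp}. \tag{3}$$
By (M3), the series $U,L,R,F^\perp$ lie in $\mathbb Z[Z][[X]]$. By (M2), $L(0,Z)=R(0,Z)=1$ and $F^\perp(0,Z)=Z$. Setting $P=LR+U(1-F^\perp)$, we arrive at the following result.

**Path enumerator duality theorem.** *For every $(n,k,\delta)$ code there is a series $P\in\mathbb Z[Z][[X]]$, with $P(0,1)=1$, such that*
$$\big(1-\tilde F(X,Z)\big)\,P(X,Z)=q^\delta\big(1-F^\perp(X,Z)\big). \tag{4}$$
□

All boundary effects are thus confined to a factor that is invertible near $(X,Z)=(0,1)$.

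### 3.2 The dual spectrum

Although $P$ is not determined by $T(x,z)$, it can be divided out. Set $Z=1$ in (4):
$$\big(\tilde F(X,1)-1\big)P(X,1)=q^\delta\,T^\perp(X).$$
Since $P(X,1)$ is invertible, $\tilde F(X,1)-1$ has order exactly $d^\perp$ in $X$. Next differentiate (4) with respect to $Z$ and set $Z=1$. Because $\partial_ZF^\perp(X,1)=1+O(X^{d^\perp})$, we obtain
$$\partial_Z\tilde F(X,1)\,P(X,1)=q^\delta\big(1+O(X^{d^\perp})\big).$$
The quotient of these two equations is our main identity.

**MacWilliams identity for path enumerators.** *For every convolutional code, the dual free distance $d^\perp$ is the order of $\tilde F(X,1)-1$, and*
$$T^\perp(X)\equiv\frac{\tilde F(X,1)-1}{\partial_Z\tilde F(X,1)}\pmod{X^{2d^\perp}}. \tag{5}$$
□

For a block code we have $\tilde F=Z\,W_1^\perp(X)$, and (4) is the classical MacWilliams identity.

**Example 1** (cont.). Here $h=(1+X)^3/2$. With $y=x^2h=(1-X)^2(1+X)/2$, we have $\tilde F=hZ+y^2Z^2/(1-yZ)$. This gives
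$$\tilde F(X,1)-1=2X^2+4X^3+\cdots,\qquad \partial_Z\tilde F(X,1)=2-4X+\cdots .$$
The quotient is $X^2+4X^3+O(X^4)$, in agreement with both dual spectra. □

### 3.3 Terminated codes

Let $\lambda(x)\in1+x\mathbb Z[[x]]$ be the solution of $F(x,1/\lambda)=1$. Its coefficients are determined recursively by
$$\lambda=1+\sum_{w,l}a(w,l)x^w\lambda^{1-l}. \tag{6}$$
It follows that
$$\lambda(x)\equiv1+T(x)-x^{2d}A_d\sum_l(l-1)\,a(d,l)\pmod{x^{2d+1}}. \tag{7}$$

The dual series $\lambda^\perp$ can be recovered to any order from two block code weight enumerators.

**MacWilliams identity for zero-tail codes.** *If $w\ge1$ and $N\ge\delta w$, then*
$$\lambda^\perp(X)\equiv h\,\frac{W_{N+1}(x)}{W_N(x)}\pmod{X^w}.$$
*In particular, for $N\ge2\delta d^\perp$ the right side agrees with $1+T^\perp(X)$ below degree $2d^\perp$.*

*Proof*: Let $\mathcal R$ be the subring of $\mathbb Z[Z][[X]]$ in which the coefficient of $X^j$ has degree at most $\delta j$. By (M2) and (M3), the series $L$, $R$ and $F^\perp/Z$ lie in $\mathcal R$. Likewise, the coefficient of $X^j$ in $U$ has degree less than $\delta(j+1)$.

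Put $z_0=1/\lambda^\perp$. Since $F^\perp(X,z_0)=1$, we have $1-F^\perp=(1-\lambda^\perp Z)H$, where
$$H=z_0\sum_lF_l^\perp(X)\,\frac{z_0^l-Z^l}{z_0-Z}\in\mathcal R .$$
As $H(0,Z)=1$, the series $H$ is invertible in $\mathcal R$. Now (1) and (3) give
$$q^\delta(1-\lambda^\perp Z)\sum_Nh^NW_N(x)Z^N=(1-\lambda^\perp Z)U+LRH^{-1}.$$
Modulo $X^w$, the right side has degree at most $\delta w$ in $Z$. Its coefficient of $Z^{N+1}$ therefore vanishes. Dividing the corresponding coefficient on the left by $h^NW_N(x)$, which is nonzero at $X=0$, proves the congruence. The last assertion follows from (7). □

Thus $T(x,z)$ determines all of $\lambda^\perp$. By (7), the only further information needed at weight $2d^\perp$ is the total length of the minimum-weight dual events.

### 3.4 Performance of the dual code

For real $x>0$, the unique positive solution $\lambda(x)$ of (6) is the Perron eigenvalue of $\Lambda(x)$, by (1). This eigenvalue is a familiar tool for asymptotic weight distributions [10], and a Perron–Frobenius analysis was suggested in [6]. By (2), $\lambda^\perp(X)=h\lambda(x)$ for $0<X<1$, so this function too is computable from $T(x,z)$.

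Suppose that the zero-tail termination of $\mathcal C^\perp$ of length $N$ is used on a memoryless channel, with equiprobable codewords and maximum-likelihood decoding. Let any two distinct channel inputs have Bhattacharyya coefficient at most $\gamma\in(0,1)$. Write $p(c,y)$ for the joint distribution of codeword and output. Cauchy–Schwarz gives the standard estimate
$$1\le\Big(\sum_y\max_cp(c,y)\Big)\sum_y\Big(\sum_c\sqrt{p(c,y)}\Big)^2\le(1-P_{\rm err})\,W_N^\perp(\gamma).$$
We have $W_N^\perp(\gamma)\le\lambda^\perp(\gamma)^N$, and $\lambda^\perp(\gamma)-1\le T^\perp(\gamma)$ by (6). Therefore
$$P_{\rm err}\le1-\lambda^\perp(\gamma)^{-N}\le N\,T^\perp(\gamma).$$
So the path enumerator of $\mathcal C$ yields a bound for $\mathcal C^\perp$ that is at least as good as the union bound computed from the entire dual spectrum.

## 4. Optimality of the range

Example 1 shows that (5) cannot be extended when $q=d^\perp=2$. We now treat the general case.

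**Optimality theorem.** *Let $\mathbb F$ be any finite field, let $d\ge2$, and let $w\ge2d$. There exist two $(n,n-3,1)$ codes over $\mathbb F$ such that:*

- *they have the same path enumerator, and the same tail-biting weight enumerator at every length;*
- *both duals have free distance $d$;*
- *the dual spectra agree below weight $w$ and differ at weight $w$.*

*Proof*: Suppose that a WAM has rank one, say $\Lambda_{ss'}=u_sv_{s'}$. Put $\pi_s=u_sv_s$ and $\lambda=\sum_s\pi_s$. The tail-biting enumerators are then $\operatorname{Tr}\Lambda^N=\lambda^N$, and
$$F(x,z)=\frac{z\pi_0}{1-z(\lambda-\pi_0)},\qquad T(x)=\frac{\lambda-1}{1+\pi_0-\lambda}. \tag{8}$$

For positive integers $m_1,m_2,m_3$, define a code with $S=\mathbb F$ as follows. A label consists of four blocks of lengths $d,m_1,m_2,m_3$. It labels a branch from $s$ to $s'$ if the coordinate sums of these blocks are $0,s,s',s'$, respectively. The label determines both states, and any two states are joined, so (M1) and (M2) hold with $k=n-3$.

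Let $B_m(s)$ be the weight enumerator of the $m$-tuples with sum $s$. The WAM has rank one, with
$$\pi_s=B_d(0)B_{m_1}(s)B_{m_2}(s)B_{m_3}(s).$$
Hence the path enumerator and all tail-biting enumerators are symmetric in $m_1,m_2,m_3$.

A dual branch has label $(\alpha\mathbf 1,\hat s\mathbf 1,\beta\mathbf 1,\gamma\mathbf 1)$ with $\alpha,\hat s,\beta,\gamma\in\mathbb F$, and leads from state $\hat s$ to state $-(\beta+\gamma)$. The dual WAM again has rank one. With $Y=1+(q-1)X^d$, it has
$$\pi_0^\perp=Y\big(1+(q-1)X^{m_2+m_3}\big),$$
$$\lambda^\perp=Y\Big(1+(q-1)\sum_{i<j}X^{m_i+m_j}+(q-1)(q-2)X^{m_1+m_2+m_3}\Big).$$

Let $r=w-d\ge d$, and take $(m_1,m_2,m_3)=(r,1,r-1)$ and $(r-1,1,r)$. The two codes share $\lambda^\perp$, and $\lambda^\perp-1$ has order $d$. Their polynomials $\pi_0^\perp$ first differ in degree $r$. By (8), both dual spectra have order $d$, and their difference has order $d+r=w$. □

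## 5. Free distance spectra without lengths

The transform $\tilde F$ uses the length of every event. We now consider what remains when only $T(x)$ is known.

### 5.1 A MacWilliams congruence

**Congruence theorem.** *Let $\mathcal C$ and $\mathcal C'$ be codes over $\mathbb F_q$ with the same $n$ and the same free distance spectrum. Then they have the same $k$. If $j$ is the smaller of their dual free distances, then*
$$A_j^\perp\equiv A_j'^{\perp}\pmod{q^k-1}.$$

*Proof*: Put $c=1/h=q^k(1+(q-1)X)^{-n}\in\mathbb Z[[X]]$. Let $E(x)$ be the restriction of $\Lambda(x)$ to the nonzero states. The series $F$ is rational with denominator $\det(I-zE(x))$, and $U,L,R,F^\perp$ are rational with denominator $\det(I-ZE^\perp(X))$. By (M3), the matrices $E(0)$ and $E^\perp(0)$ are nilpotent. So we may substitute $Z=c$ in (4), obtaining
$$-T(x)\,P(X,c)=q^\delta\big(1-F^\perp(X,c)\big). \tag{9}$$

At $X=0$, this shows that the rational function $1/T$ takes at $x=1$ the value
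$$\frac{P(0,q^k)}{q^\delta(q^k-1)}.$$
Since $P(0,q^k)\equiv P(0,1)=1$ modulo $q^k-1$, the part of the reduced denominator that is prime to $q$ is exactly $q^k-1$. Hence $k=k'$. Comparing the two values also gives $q^\delta\equiv q^{\delta'}$ modulo $q^k-1$.

The two codes therefore have the same $c$. By (9), the series
$$\Xi(X,Z)=q^\delta(1-F^\perp)P'-q^{\delta'}(1-F'^\perp)P\in\mathbb Z[Z][[X]]$$
vanishes at $Z=c$. Thus $\Xi(X,1)$ is a multiple of $1-c$ in $\mathbb Z[[X]]$, and its lowest nonzero coefficient is a multiple of $1-q^k$. On the other hand,
$$\Xi(X,1)=\big(q^{\delta'}A_j'^{\perp}-q^\delta A_j^\perp\big)X^j+O(X^{j+1}).$$
The congruence follows. □

The modulus is the order of the Bowen–Franks group of the full shift on $q^k$ symbols, a classical invariant under changes of time [3].

**Corollary.** *Suppose in addition that both codes have degree at most $\delta$, where $\delta\ge1$.*

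*(a) If $q^{2k-n}\ge n\delta q^\delta$, then the duals have the same free distance and the same number of minimum-weight events.*

*(b) At any rate, the dual free distances differ by at most 4 once $n$ exceeds a bound that depends only on $q$, $\delta$ and $j$.*

*Proof*: (a) Consider a dual code of free distance $j$. Cut each event of weight $j$ at the first branch on which the accumulated weight reaches $j/2$. There are at most $q^{n-k+\delta}-1$ choices for this branch.

The part before this branch has weight less than $j/2$. It is determined by its final state, since two such parts, aligned at their ends, would differ by a nonzero code sequence of weight less than $j$.

The part after this branch has weight at most $j/2$. For the same reason, distinct such parts from one state have disjoint supports. From the zero state this part is empty. From a nonzero state it has a nonzero symbol in its first $\delta$ branches, by (M3), so there are at most $n\delta$ possibilities.

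Both $A_j^\perp$ and $A_j'^\perp$ are therefore at most $n\delta(q^{n-k+\delta}-1)\le q^k-2$. Being congruent, they are equal, and hence both positive.

(b) Put $s=\lfloor j/2\rfloor+1$. In a code of free distance $j$, an event of weight $j$ is determined by the positions and values of its first $s$ nonzero symbols. By (M3), there are at most $(qn(\delta+1))^s$ such events.

Suppose that the other dual has free distance at least $j+5$. The congruence then gives $q^k\le1+(qn(\delta+1))^s$. But the loops at the zero state of that dual form a block code of redundancy at most $k+\delta$ that corrects $s+1$ errors. The Hamming bound gives $q^{k+\delta}\ge\binom n{s+1}$, a contradiction for large $n$. □

### 5.2 Equal spectra with different dual free distances

The corollary might suggest that $T(x)$ always determines $d^\perp$. This is false, even for codes with no identically zero coordinate.

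**Indeterminacy theorem.** *For every finite field and every $k\ge2$, there exist two codes with the same parameters $(n,k,\delta)$ and the same free distance spectrum, such that one dual has free distance 2 and the other has free distance at least 3.*

We will match the events of the two codes by a bijection that preserves weights but changes lengths. Inserting a symbol at each occurrence of a marker is a device from symbolic dynamics; see Parry and Sullivan [9]. Prescribing weights by adjusting column multiplicities is also a known technique [2]. Failures of duality for block codes with non-Hamming weights are studied by Wood [13].

*Proof*: Let $\mathbb A=\mathbb F^k$ and $\theta=1-1/q$. A *window* is an element of $\mathbb A^\ell$. A list of $n$ linear functionals on $\mathbb A^\ell$, called *columns*, defines a shift-register encoder, which outputs their values on the last $\ell$ inputs. The *weight* of a vector under a list of functionals is the number of them that do not vanish on it. We use two elementary facts.

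- If every nonzero window has positive weight, then the encoder satisfies (M1) and (M2), with $\delta=k(\ell-1)$. Its events correspond to the input words that begin and end with nonzero symbols and contain no $\ell-1$ consecutive zeros.
- If every column depends on the last symbol of the window, then $d^\perp\ge2$, with equality exactly when two columns are proportional. Indeed, outputs at different times cannot then be proportional.

*Step 1: Two block codes.* Let
$$V_0=\mathbb A_1\oplus\mathbb A_2\oplus\mathbb A_3\oplus\mathbb Fe\oplus\mathbb Ff,$$
where each $\mathbb A_i$ is a copy of $\mathbb A$. Call a functional on $V_0$ *admissible* if its restrictions to $\mathbb A_2$ and $\mathbb A_3$ are both nonzero.

Fix nonzero $g_2\in\mathbb A_2$ and $g_3\in\mathbb A_3$. Let $g$ range over $0,g_2,g_3,g_2+g_3$, with signs $\sigma(g)=+1,-1,-1,+1$. For $\tau\in\mathbb F^*$ and $b\in\mathbb A_1$, call the vector $\tau(e+g)$ *long* and the vector $\tau(f+g)+b$ *short*.

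Take $2q^k$ copies of each admissible functional, say $m_0$ functionals in all. They give every long or short vector the weight $w_0=\theta m_0$. Since $k\ge2$, some admissible functional is nonzero on $f$ and vanishes on $e,g_2,g_3$ and $\mathbb A_1$. Adjoin $(q-1)m_0$ copies of it. The list now has $m=qm_0$ members. Long vectors have weight $w_0$, and short vectors have weight $w_0+\theta m$.

For $u=e$ or $u\in f+\mathbb A_1$, and any functional $p$, set
$$\eta_u(p)=\sum_g\sigma(g)\,[\,p(u+g)\ne0\,].$$
This function sums to zero over $p$, vanishes on inadmissible $p$, and satisfies $|\eta_u|\le2$.

For nonzero vectors $v,v'$, the number of functionals that vanish on neither is $\theta^2|V_0|$, plus $\varepsilon=(q-1)|V_0|/q^2$ if $v$ and $v'$ are proportional. Adding $\eta_u$ to the multiplicities therefore changes the weight of each $\tau(u+g)$ by $\sigma(g)\varepsilon$, and changes no other weight.

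Form list 1 by adding $\eta_e$, and list 2 by adding $\sum_b\eta_{f+b}$ instead. All multiplicities remain nonnegative. Both lists have $m$ admissible members and give every nonzero vector positive weight. Their weights differ only as follows:

| | long vector | short vector |
|---|---|---|
| list 1 | $w_0+\sigma(g)\varepsilon$ | $w_0+\theta m$ |
| list 2 | $w_0$ | $w_0+\theta m+\sigma(g)\varepsilon$ |

The modification increases the sum of squared weights by $4(q-1)\varepsilon^2$ for list 1, and by $q^k$ times as much for list 2. For any list of $m$ nonzero functionals, this sum is $m^2\theta^2|V_0|$ plus $\varepsilon$ times the number of ordered proportional pairs. Hence list 2 has more proportional pairs than list 1.

Rescale the members of each list so that proportional members are equal. Number all unordered pairs of equal members of list 1 as $1,\dots,r$. Number $r$ such pairs of list 2 in the same way. At least one equal pair of list 2 remains unnumbered.

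*Step 2: Markers.* Divide a window into a first symbol, a left zone of length $J$, a middle zone of length $1+mr$, a right zone of length $J$, and a last symbol. Thus $\ell=2J+mr+3$. Identify $\mathbb A_1,\mathbb A_2,\mathbb A_3$ with the first symbol, the first middle symbol and the last symbol.

Given words $\alpha_\nu,\beta_\nu\in\mathbb A^J$ for $0\le\nu\le r$, put
$$e=(\alpha_0,0,\mathbf 0,\beta_0,0),\qquad f=(0,\alpha_0,\mathbf 0,\beta_0,0),\qquad \xi_{i\nu}=(0,\alpha_\nu,\mu_{i\nu},\beta_\nu,0).$$
Here $1\le i\le m$ and $1\le\nu\le r$. Each middle word $\mu_{i\nu}$ has a single nonzero symbol, in its own position among the last $mr$ of the middle zone. If $\alpha_0$ and $\beta_0$ are nonzero, this embeds
$$V=V_0\oplus\bigoplus_{i,\nu}\mathbb F\xi_{i\nu}$$
in $\mathbb A^\ell$.

For $v\in V$, let $t(v)\in\mathbb F^r$ have as its $\nu$th entry the sum over $i$ of the coefficients of $\xi_{i\nu}$. Call $v$ *marked* if it is long, or short, or has $t(v)\ne0$. The *right marker* of a marked vector is its right zone. Its *left marker* is its first $J$ symbols if it is long, and its left zone otherwise. Its *gap* is the part between the markers.

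For large $J$, the words can be chosen so that:

- (i) no element of $V$ contains a right marker anywhere except as its right zone;
- (ii) no element of $V$ contains a left marker starting at position 3 or later.

To see this, choose all symbols of the words independently and uniformly. Fix a marked vector, an element of $V$, and a forbidden position.

In case (i), symbol $j$ of the marker is a nontrivial linear combination of the $j$th symbols of the $\beta_\nu$. It must equal a symbol that depends only on the $\alpha_\nu$ and on the $(j+s)$th symbols of the $\beta_\nu$, for a fixed $s\ne0$.

In case (ii), symbol $j$ of the marker involves a nontrivial combination of the $j$th symbols of the $\alpha_\nu$. All other terms of the required equality involve only later symbols of the $\alpha_\nu$, or the $\beta_\nu$.

Revealing the symbols in the appropriate order shows that either coincidence has probability $q^{-kJ}$. The probability that (i) or (ii) fails is thus at most $2\ell|V|^2q^{-kJ}$. This tends to zero, since $|V|$ does not depend on $J$. Fix a successful choice. As $0\in V$, all markers are nonzero, including $\alpha_0$ and $\beta_0$.

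Conditions (i) and (ii) have the following consequence.

$(*)$ *If a marked window occurs in a sequence, then no window at another position that meets its gap belongs to $V$.*

Indeed, a later such window contains the right marker too early. An earlier one contains the left marker at position 3 or later, unless the marked window is long and the offset is one. In that case it contains the right marker one position too late.

*Step 3: Two convolutional codes.* We apply the same construction to each list $y_1,\dots,y_m$. Let $\Omega_i$ be the set of functionals $p$ on $\mathbb A^\ell$ that restrict to $y_i$ on $V_0$ and satisfy one further condition for each $\nu=1,\dots,r$:

- $p(\xi_{i'\nu})=1$, if the $\nu$th pair is $\{i',i\}$ with $i'<i$;
- $p(\xi_{i\nu})=0$, otherwise.

Let $V_i$ be the span of $V_0$ and the $r$ vectors in these conditions. All members of $\Omega_i$ agree on $V_i$, and we denote their common restriction by $y_i$ as well. At any window outside $V_i$, their values are equidistributed over $\mathbb F$.

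The sets $\Omega_i$ have a common size $M$. Listed one after another, they give $n=mM$ columns. We call the resulting codes $\mathcal C_1$ and $\mathcal C_2$.

Put $\bar w=\theta n$. A window in no $V_i$ has weight $\bar w$. A window in $V_0$ has $M$ times its weight from Step 1. For $i'<i$, the intersection $V_{i'}\cap V_i$ is $V_0+\mathbb F\xi_{i'\nu}$ if $\{i',i\}$ is the $\nu$th pair, and is $V_0$ otherwise. So a window outside $V_0$ lies in at most two of the $m>2$ spaces $V_i$. Every nonzero window therefore has positive weight. By admissibility, every column depends on the last symbol.

Proportional columns must be equal, and must come from equal members of the list. In list 1 every equal pair is numbered, and the two corresponding sets $\Omega_i$ are disjoint. Hence $\mathcal C_1^\perp$ has free distance at least 3. For an unnumbered equal pair of list 2, the $2r$ conditions involve distinct vectors $\xi_{i\nu}$, so the two sets intersect. Hence $\mathcal C_2^\perp$ has free distance 2.

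Next we compare window weights. An unmarked window lies either in $V_0$ or in no $V_i$, so it has the same weight in both codes.

Let $K$ be spanned by $\mathbb A_2$ and all differences $\xi_{i\nu}-\xi_{i'\nu}$. It is supported on the middle zone. Consider a coset $v+K\subset V$ with $t=t(v)\neq0$. It meets each $V_i$, $1\le i\le m$, in exactly one coset of $\mathbb A_2$, on which $y_i$ is equidistributed by admissibility.

These $m$ cosets are distinct, unless $t$ has a single nonzero entry $t_\nu$. In that case exactly two coincide, namely those of the $\nu$th pair $\{i',i\}$, and on them $y_i=y_{i'}+t_\nu$. In either case the distribution of weights on $v+K$ does not depend on the list. We may therefore fix a permutation $\phi$ of each such coset that carries $\mathcal C_1$-weights to $\mathcal C_2$-weights.

*Step 4: Matching events.* Let $u$ be the input word of an event, padded with zeros on both sides. In either code, the weight of the event is
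$$\bar w\,(|u|+\ell-1)+\sum\big(\operatorname{wt}(v)-\bar w\big), \tag{10}$$
where $|u|$ is the unpadded length and the sum runs over all occurrences of nonzero windows $v\in V$.

Change the gaps of all marked occurrences simultaneously:

- in a long window, delete the zero at the start of the gap;
- in a short window, insert a zero at the start of the gap;
- replace any other marked window $v$ by $\phi(v)$.

By $(*)$, these changes do not interfere with one another. If we follow each occurrence by its right end, then a long window becomes short and a short window becomes long, with the same $\tau$ and $g$.

Apply $(*)$ to both the old and the new sequence. In each, every other occurrence of a window of $V$ avoids these gaps, and so lies in an unchanged stretch. These occurrences thus correspond exactly, and they are unmarked. In particular, the operation is inverted by the same rules with $\phi^{-1}$ in place of $\phi$.

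A run of zeros that meets a gap is enclosed by nonzero symbols of the two markers, so its length is at most $\ell-3$. Hence the operation and its inverse take event words to event words.

Finally, compare (10) for the old word in $\mathcal C_1$ and the new word in $\mathcal C_2$. By the table in Step 1, a long window gains weight $M\theta m=\bar w$, while $|u|$ decreases by one. A short window loses weight $\bar w$, while $|u|$ increases by one. All other terms are unchanged. The bijection therefore preserves weight, and the two codes have the same free distance spectrum. □

We do not know whether such pairs exist for $k=1$, or with arbitrarily large dual free distances.

To conclude, the path enumerator of a convolutional code determines the dual spectrum at every weight below $2d^\perp$. For $d^\perp\ge2$ it does not in general determine it at any higher weight, and the length variable cannot be dropped.
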